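\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HR}{H^{\mathrm R}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{result}{Result}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{Valid Inference from AI Annotations with Unobserved Shared Errors:\\ Identification via Positive Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

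\begin{abstract}
Researchers who label data with several large language models can do without gold-standard labels if the models err independently given the true label and observed features. This assumption is doubtful, because some inputs are hard for every model for reasons that nobody records. Existing diagnostics can reject the assumption but cannot support it.

In this paper, we replace independence with positive dependence of unknown form, together with a cap on how misleading a single input can be. We prove that four annotators then make independence verifiable: the bias of a latent class fit is at most a constant times its observable misfit. More generally, the label distribution is point identified whenever the annotators form at least three independent families with three or more annotators outside the largest. The families need not be known, and this condition is sharp. Using flexible first-stage estimates, we then construct a confidence interval for downstream moments that is valid under all such dependence, converges to the sharp bounds, and has root-$n$ length when independence happens to hold. In that case each of its limits attains an efficiency bound that we derive.
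\end{abstract}

\section{Introduction}

Large language models (LLMs) now do much of the coding that social scientists once assigned to research assistants \citep{gilardi}. The coded variable is seldom the final object of interest. A study of censorship, for instance, first codes whether a complaint alleges official wrongdoing and then asks whether such complaints are passed upward \citep{pan}. Coding errors carry over into the second step and can bias it even when they are rare.

One remedy is to correct the analysis with a sample of expert labels \citep{egami23,ppi}. \citet{es} show how to proceed when there are no such labels. Their method, debiased inference with multiple imperfect measurements (DMM), gives root-$n$ inference from three or more annotators who are independent given the true label and observed features of the input.

Everything then rests on that independence, which \citet{es} name as the main limitation of their method. LLMs tend to fail on the same inputs \citep{kim,kohli}, and correlated errors can make intervals based on independence both narrow and wrong \citep{mohammadi}. Richer conditioning helps only with the causes of error that the analyst has measured. A specification test does not settle the matter either, because dependent errors can produce exactly the same observed distribution as independent ones. If independence is simply dropped, nothing is identified without outside calibration \citep{crt}.

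In this paper, we show that the analyst does not have to choose between assuming independence and giving up its precision. We assume that shared causes of error make annotators worse \emph{together}, and that no input is so misleading that it imitates the opposite class. The shared causes may be unobserved, arbitrarily many, and of unknown distribution. The key observation is that dependence of this kind cannot hide. It leaves a trace of known sign in the joint distribution of any four annotators, and that trace bounds the bias.

We make three contributions.
\begin{enumerate}
\item \textbf{Identification with Unknown Dependence}: We determine exactly which partitions of the annotators into independent families identify the label distribution, when the analyst does not know the partition or even that one exists (Theorem~\ref{thm:id}). In particular, with four annotators, a latent class model within the caps fits only if the errors really are independent (Corollary~\ref{cor:verify}). Three annotators do not suffice, the sign restriction cannot be dropped, and the cap cannot be relaxed (Proposition~\ref{prop:sharp}).
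\item \textbf{Valid, Sharp, and Adaptive Inference}: We construct one confidence interval that is uniformly valid under positive dependence and converges to the sharp bounds at every distribution. Its length is of order $n^{-1/2}$ plus the distance from independence (Theorem~\ref{thm:inf}). It needs a single first-stage regression, estimated slightly faster than $n^{-1/4}$.
\item \textbf{The Price of Not Assuming Independence}: We derive the efficiency bound for valid confidence limits and show that ours attain it (Theorem~\ref{thm:eff}). In a benchmark with four annotators of 95\% accuracy, the standard error exceeds that of DMM by 9\%.
\end{enumerate}

Section~\ref{sec:setting} describes the problem. Section~\ref{sec:main} states the assumptions and then treats identification, inference, and efficiency. Section~\ref{sec:ext} gives extensions, including one to inputs that mislead every annotator, and Section~\ref{sec:disc} concludes. The main proofs are in the appendices.

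\subsection*{Related literature}

\paragraph{AI-Generated Data.}
We build directly on \citet{es}, whose robust bridge extends constructions of \citet{zhou} and \citet{guo}. \citet{crt} allow arbitrary dependence among LLM reports and obtain bounds from externally calibrated accuracy restrictions. Our restrictions also permit dependence, but the resulting bounds close to a point whenever the data are consistent with independence. \citet{jaffe} learn unknown groups of classifiers when each group is driven by one binary latent variable, and \citet{bala} aggregate LLM judges with Ising models. We impose no parametric form, and we establish identification against alternatives that have no group structure at all.

\paragraph{Latent Class Models with Dependent Errors.}
Identification under independence is classical \citep{kruskal,ds,allman}. Biostatisticians have modeled dependence parametrically \citep{qu} and have warned that different dependence models may fit equally well while giving different answers \citep{albert,vansmeden}. Our results give conditions under which good fit does control the bias. The representation of errors by confusion and guessing follows \citet{hovy}, and \citet{holland} connect monotone latent variable models to positive dependence. The closest mathematical precedent concerns \emph{identically distributed} replicates. There, four replicates determine a two-component mixture among all mixtures \citep{lindsay,vs}, and the Chebyshev--Markov--Stieltjes inequalities bound the mixing weights \citep{ks}. Those arguments use the nonnegativity of a square. Distinct annotators provide no such square, and we use correlation inequalities in its place.

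\paragraph{Inference under Misspecification.}
\citet{ak} show that valid intervals can gain little at correctly specified models when the possible violations form a symmetric convex set, and they note that sign restrictions can change this. Our efficiency argument applies the theory of tangent cones developed by \citet{rieder}. Correcting an arbitrary first-stage fit by its worst-case slack is in the spirit of the dual bounds of \citet{ji}.

\section{The Problem Setting and Existing Approaches}\label{sec:setting}

\subsection{Setup}
Each unit has an unobserved label $X^*\in\{0,1\}$. We observe $n$ i.i.d.\ copies of $O=(X,D)$. Here $X=(X_1,\dots,X_J)\in\{0,1\}^J$ holds the labels assigned by $J$ annotators, and $D$ holds the downstream variables and any features of the input. Since $X^*$ is binary, each coordinate of a downstream moment function is affine in it, whether $X^*$ is a regressor or an outcome. We therefore study
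\[
\theta=\E[\psi_0(D)+X^*\Delta(D)]
\]
for known bounded functions $\psi_0$ and $\Delta$. The prevalence corresponds to $\psi_0=0$ and $\Delta=1$. Section~\ref{sec:beta} passes from moments to regression coefficients. Write
\[
\pi(d)=\Pr(X^*=1\mid D=d),\qquad \eta_{j,c}(d)=\Pr(X_j=1\mid X^*=c,D=d),
\]
and let $P_d$ be the law of $X$ given $D=d$. We drop $d$ when it is fixed. The total variation distance is $\|P-P'\|=\max_A|P(A)-P'(A)|$, and $\mu(f)$ denotes the integral of $f$ under $\mu$.

\subsection{Existing Approaches}
Under conditional independence, $P_d$ is a two-class mixture
\[
Q_q=(1-w)\bigotimes_{j}\mathrm{Bernoulli}(a_j)+w\bigotimes_{j}\mathrm{Bernoulli}(b_j),\qquad q=(w,a,b),
\]
with $q=(\pi,\eta_{\cdot,0},\eta_{\cdot,1})$. Let $M_j=(X_j-a_j)/(b_j-a_j)$, and let $\overline H_k$ be the average of the products of $k$ distinct $M_j$. DMM replaces $X^*$ by the robust bridge
\[
\HR=3\overline H_2-2\overline H_3,
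\]
which is unbiased for $X^*$ and insensitive to first-order errors in $(a,b)$. It is not insensitive to dependence, because the covariances between annotators within a class enter its bias linearly. At the other extreme, with no restriction on the two class distributions, every value of $\pi$ is compatible with the data \citep[Proposition~1]{crt}.

\section{Inference with Positively Dependent Measurements}\label{sec:main}

\subsection{Assumptions}
The analyst specifies caps $\tau_0,\tau_1\in(0,1)$, a small margin $\gamma\in(0,1/2]$, and one of two notions of positive dependence. All results hold for either choice.

\begin{assumption}[Positively dependent errors]\label{ass:pos}
There is an unobserved $Z\in\{0,1\}^J$ such that, given $(X^*,D,Z)$, the labels are independent with
\[
\Pr(X_j\ne X^*\mid X^*,D,Z)=\tau_{X^*}Z_j .
\]
The law $\mu$ of $Z$ given $(X^*,D)$ satisfies the chosen one of the following conditions.
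\begin{itemize}
\item[\textup{(A)}] Weak association: $\Cov_\mu(f,g)\ge0$ for all nondecreasing $f,g$ that depend on disjoint sets of coordinates.
\item[\textup{(T)}] Total positivity \textup{(MTP$_2$)}: $\mu(z\vee z')\mu(z\wedge z')\ge\mu(z)\mu(z')$ for all $z,z'$.
\end{itemize}
\end{assumption}

\begin{assumption}[Accuracy exceeds the cap]\label{ass:acc}
Let $\nu=2$ under \textup{(A)} and $\nu=1$ under \textup{(T)}. For all $j$ and $d$,
\[
\eta_{j,1}(d)\ge\nu(\tau_0+\gamma),\qquad 1-\eta_{j,0}(d)\ge\nu(\tau_1+\gamma).
\]
\end{assumption}

We read $Z_j=1$ as saying that annotator $j$ is confused by the input. To see what the assumptions cover, we recall three facts.

\begin{result}[\citealp{epw,fkg,kr}]\label{res:facts}
Call a random vector associated if any two nondecreasing functions of it have nonnegative covariance.
\textup{(i)} A vector of nondecreasing functions of independent variables is associated.
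\textup{(ii)} An MTP$_2$ law on $\{0,1\}^J$ is associated.
\textup{(iii)} Products and marginals of MTP$_2$ functions are MTP$_2$. A strictly positive law on $\{0,1\}^J$ is MTP$_2$ if the defining inequality holds whenever $z$ and $z'$ differ in exactly two coordinates.
\end{result}

Suppose that, given $X^*$, $D$, and unobserved factors $U$, annotator $j$ errs independently with probability $e_j(U)\le\tau_{X^*}$. Drawing $Z_j$ as $\mathrm{Bernoulli}(e_j(U)/\tau_{X^*})$ gives the representation in Assumption~\ref{ass:pos}.
\begin{itemize}
\item Condition (A) holds if $U$ has independent components and every $e_j$ is nondecreasing. This allows any number of crossed effects, such as ambiguity, model family, and prompt.
\item Condition (T) is stronger. It holds if $U$ is a scalar difficulty with any distribution and every $e_j$ is nondecreasing. It also holds if $U$ has an MTP$_2$ density and each $e_j$ increases in one coordinate, or if $Z$ follows a ferromagnetic Ising model on any graph.
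\end{itemize}
For annotators with 90\% sensitivity and specificity, Assumption~\ref{ass:acc} allows any cap below $0.45$ under (A) and any cap below $0.9$ under (T). Independent errors are covered whenever the error rates are within the caps and Assumption~\ref{ass:acc} holds.

Both conditions reduce to finitely many inequalities. An \emph{elementary triple} $(v,f,g)$ consists of three indicator functions of $z$ of the following form. Under (A), $v=1$, and $f,g$ are nonconstant, nondecreasing, and depend on disjoint sets of coordinates. Under (T), $f=z_j$, $g=z_k$, and $v$ indicates one configuration of the remaining coordinates. The chosen condition implies
\begin{equation}\label{eq:I}
I(\mu):=\mu(v)\mu(vfg)-\mu(vf)\mu(vg)\ge0\quad\text{for every elementary triple},
\end{equation}
and the converse holds when $\mu$ is strictly positive.

\subsection{Identification}
Fix $d$. A \emph{structure} $S=(\pi,\mu_0,\mu_1)$ consists of a prevalence and the laws of $Z$ in the two classes, subject to both assumptions. The structures form a compact set. The \emph{identified set} at $P$ is the set of prevalences of structures whose observed law is $P$. The structures with independent errors correspond to the parameters in the box
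\[
\Theta_0=\{q:\ 0\le w\le1,\ \ 0\le a_j\le\tau_0,\ \ 0\le1-b_j\le\tau_1,\ \ b_j\ge\nu(\tau_0+\gamma),\ \ 1-a_j\ge\nu(\tau_1+\gamma)\}.
\]
For estimation we use the smaller box
\[
\Theta=\{q\in\Theta_0:\ \gamma\le w\le1-\gamma,\ \ \gamma\le a_j\le\tau_0-\gamma,\ \ \gamma\le1-b_j\le\tau_1-\gamma\},
\]
which we take to have nonempty interior.

\subsubsection{Identification with Unknown Families}
Partition the annotators into families. A structure \emph{respects} the partition if the families' subvectors of $Z$ are independent within each class. It is \emph{strict} if, in addition, $0<\pi<1$, Assumption~\ref{ass:acc} holds strictly, and within each family and class the law of $Z$ is strictly positive and satisfies \eqref{eq:I} strictly.

\begin{theorem}[Identification with unknown families]\label{thm:id}
Let $S'$ be a structure that respects a partition, with prevalence $\pi'$ and observed law $P'$.
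\begin{itemize}
\item[\textup{(i)}] Suppose there are at least three families and at least three annotators lie outside the largest one. Then every structure $S$, whether or not it respects any partition, satisfies
\[
|\pi-\pi'|\le39\gamma^{-7}\|P-P'\|.
\]
In particular, the identified set at $P'$ is $\{\pi'\}$.
\item[\textup{(ii)}] For any other partition, if $S'$ is strict, the identified set at $P'$ contains an open interval around $\pi'$.
\end{itemize}
\end{theorem}

Families of sizes $(1,1,1,1)$ or $(2,2,1)$ thus give identification, and sizes $(1,1,1)$ or $(10,1,1)$ do not. Three independent families would suffice if the analyst knew them. Not knowing them therefore costs at most one more annotator. Taking every family to be a singleton gives the following.

\begin{corollary}[Independence can be verified]\label{cor:verify}
Let $J\ge4$, let $S$ be a structure, let $q\in\Theta_0$, and put $\varepsilon=\|P-Q_q\|$. Then $|\pi-w|\le39\gamma^{-7}\varepsilon$. Moreover, for all $j\ne k$ and $c\in\{0,1\}$,
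\begin{gather*}
\Pr(X^*=c)\Cov(X_j,X_k\mid X^*=c)\le\gamma^{-4}\varepsilon,\\
\max\{(1-w)|\eta_{j,0}-a_j|,\ w|\eta_{j,1}-b_j|\}\le13\gamma^{-6}\varepsilon .
\end{gather*}
If $P=Q_q$, the annotators are mutually independent given $X^*$.
\end{corollary}

The idea is easiest to see under (A). From each of two pairs of annotators we build a measure of disagreement whose mean is the same in both classes. If the pairs are independent given the label, the two measures are uncorrelated. Under shared difficulty, both rise on hard inputs, in either class. Their covariance then adds up the dependence in the two classes, with no cancellation. We have not optimized the constants, and they do not enter our confidence limits.

\begin{proposition}[The conditions cannot be relaxed]\label{prop:sharp}\leavevmode
\begin{itemize}
\item[\textup{(a)}] If the law of $Z$ is unrestricted, $\pi$ is not identified at $Q_q$ for any $q$ in the interior of $\Theta$, whatever $J$ is.
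\item[\textup{(b)}] If $\nu$ is replaced by any smaller number, there are caps, a margin, and independent errors at which $\pi$ is not identified. This holds for every $J$ under \textup{(T)} and for $J=4$ under \textup{(A)}.
\item[\textup{(c)}] For $q$ in the interior of $\Theta$, there is $C<\infty$ such that, for all small $h>0$, some $P$ with $\|P-Q_q\|\le Ch$ has an identified set containing an interval of length $h/C$.
\end{itemize}
\end{proposition}

\subsubsection{Bounds via One-Sided Bridge Functions}
To handle continuous covariates, we need bounds that are linear in $P$ up to a second-order error. Fix working values $q\in\Theta$, and let $\mu_0^q,\mu_1^q$ be the corresponding product laws of $Z$. In class $c$, each elementary triple defines a function
\[
\Gamma=v\,\{f-\mu_c^q(f)\}\{g-\mu_c^q(g)\}.
\]
Let $\K_c(q)$ be the polyhedral cone of functions $H$ on $\{0,1\}^J$ such that $z\mapsto\E[H(X)\mid X^*=c,Z=z]$ is a nonnegative combination of these $\Gamma$. We call $H^+$ an \emph{upper bridge} and $H^-$ a \emph{lower bridge} at $q$ if
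\[
H^+-c\in\K_c(q)\qquad\text{and}\qquad c-H^-\in\K_c(q)\qquad\text{for }c=0,1.
\]
Both are unbiased for $X^*$ under $Q_q$. To first order, positive dependence can only raise the mean of $H^+$ and lower the mean of $H^-$.

Such bridges exist once there are four annotators. Define the split-vote statistic
\[
T=\overline H_2-2\overline H_3+\overline H_4,
\]
which is the average of $M_jM_k(1-M_l)(1-M_m)$ over distinct $j,k,l,m$.

\begin{proposition}[Explicit bridges]\label{prop:bridge}
Let $J\ge4$ and $q\in\Theta$, and set
\[
\rho_0=\nu\max_j\frac{\tau_0-a_j}{b_j-a_j},\qquad \rho_1=\nu\max_j\frac{\tau_1-(1-b_j)}{b_j-a_j},\qquad \lambda_c=\frac{3-2\rho_c}{(1-\rho_c)^2}.
\]
Then $\rho_c\le1-\gamma$, $\HR+\lambda_1T$ is an upper bridge, and $\HR-\lambda_0T$ is a lower bridge.
\end{proposition}

For example, under (T) with caps $1/2$ and $a_j=1-b_j$, the bridges are $\HR\pm8T$. The next theorem shows that the one-sided property holds over all structures, up to a quadratic remainder.

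\begin{theorem}[Bounds from one-sided bridges]\label{thm:bound}
Let $J\ge4$, and let $H^\pm$ be upper and lower bridges at $q\in\Theta$ with $|H^\pm|\le L$. There is $C_0=C_0(J,\gamma,L)$ such that every structure satisfies
\[
\E_PH^--C_0\|P-Q_q\|^2\ \le\ \pi\ \le\ \E_PH^++C_0\|P-Q_q\|^2 .
\]
\end{theorem}

\subsection{Estimation and Inference}
Let $J\ge4$. Fix bridges $H^\pm_q$ that are continuous in $q\in\Theta$, such as those of Proposition~\ref{prop:bridge}. Also fix a Lipschitz map $\chi$ from laws on $\{0,1\}^J$ to $\Theta$ with $\chi(Q_q)=q$ for $q\in\Theta$. The map $\chi$ extracts working values from a fitted law, and \eqref{eq:chi} gives one choice.

For a law $\widetilde P$ and a penalty $\ell_n>0$, we correct each bridge by its worst-case slack:
\begin{align}
\Lambda^\pm(\widetilde P)&=\max_{S}\Big\{\pm\big(\pi_S-\E_{P_S}H^\pm_{\chi(\widetilde P)}\big)-\ell_n\|P_S-\widetilde P\|^2\Big\},\label{eq:Lambda}\\
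\widetilde H^\pm(x;\widetilde P)&=H^\pm_{\chi(\widetilde P)}(x)\pm\Lambda^\pm(\widetilde P).\nonumber
\end{align}
The maximum is over all structures $S$, with prevalence $\pi_S$ and observed law $P_S$. Writing $\Delta_+$ and $\Delta_-$ for the positive and negative parts of $\Delta$, define
\[
\varphi^\pm(O;\widetilde P)=\psi_0(D)+\Delta_+(D)\,\widetilde H^\pm(X;\widetilde P)-\Delta_-(D)\,\widetilde H^\mp(X;\widetilde P).
\]

We use cross-fitting \citep{dml} with a fixed number of folds of nearly equal size. Let $\widehat P^{(k)}_d$ be any estimate of $P_d$ computed without fold $k$. This is an ordinary regression of the observed labels on $D$. Let $\overline\varphi^\pm$ and $\widehat\sigma_\pm$ be the sample mean and standard deviation of $\varphi^\pm(O_i;\widehat P^{(k(i))}_{D_i})$, where $k(i)$ is the fold of unit $i$. Our confidence limits are
\[
\widehat\theta^\pm=\overline\varphi^\pm\pm z\,\frac{\max(\widehat\sigma_\pm,\underline\sigma)}{\sqrt n},\qquad z=\Phi^{-1}(1-\alpha/2),
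\]
where the arbitrarily small constant $\underline\sigma>0$ guards against degenerate cases. Define the first-stage error and the distance from independence by
\[
\delta_n^2=\max_k\int\|\widehat P^{(k)}_d-P_d\|^2\,dF(d),\qquad r_n=\int\min_{q\in\Theta}\|P_d-Q_q\|\,dF(d),
\]
where $F$ is the law of $D$.

\begin{theorem}[Validity, sharpness, and adaptation]\label{thm:inf}
Consider any sequence of data-generating laws that satisfy Assumptions~\ref{ass:pos} and~\ref{ass:acc}. Suppose $\ell_n\to\infty$, $\ell_n\le\sqrt n$, and $\ell_n\delta_n^2=o_p(n^{-1/2})$.
\begin{itemize}
\item[\textup{(a)}] Each of the events $\{\theta\le\widehat\theta^+\}$ and $\{\theta\ge\widehat\theta^-\}$ has probability at least $1-\alpha/2-o(1)$.
\item[\textup{(b)}] If the law is fixed, $\widehat\theta^-$ and $\widehat\theta^+$ converge in probability to the smallest and largest values of $\theta$ compatible with the observed law and the assumptions.
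\item[\textup{(c)}] The length of the interval satisfies $(\widehat\theta^+-\widehat\theta^-)_+=O_p(n^{-1/2}+r_n)$.
\item[\textup{(d)}] Suppose the law is fixed and the errors are conditionally independent, with parameters $q(D)\in\Theta$. Let
\begin{equation}\label{eq:sigma}
\sigma_\pm^2=\Var\big\{\psi_0(D)+\Delta_+(D)H^\pm_{q(D)}(X)-\Delta_-(D)H^\mp_{q(D)}(X)\big\}.
\end{equation}
If $\sigma_\pm\ge\underline\sigma$, then $\sqrt n(\widehat\theta^\pm-\theta)\rightsquigarrow N(\pm z\sigma_\pm,\sigma_\pm^2)$.
\end{itemize}
\end{theorem}

With $\ell_n=\log n$, the rate condition is that of DMM up to a logarithm, imposed on an observed regression. Parts (a) and (b) do not require $\pi(D)$ to stay away from zero and one. By Proposition~\ref{prop:sharp}(c), the term $r_n$ in part (c) cannot be improved in general. By Theorem~\ref{thm:id}(ii), no valid interval for the prevalence can shrink to a point at a strict structure when $J=3$.

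\subsubsection*{Discussion on Efficiency.}
The \emph{optimal} upper bridge at $q$ is the one with the smallest variance under $Q_q$, and likewise for the lower bridge. Each is the unique solution of a convex quadratic program. They are continuous in $q$ (Lemma~\ref{lem:cont}), so Theorem~\ref{thm:inf} applies to them. Let $\sigma_*$ be the value of $\sigma_+$ for these bridges.

\begin{theorem}[Efficiency bound]\label{thm:eff}
Let $J\ge4$. Fix a law $\PP_0$ with conditionally independent errors, $q(D)$ in the interior of $\Theta$, and $\sigma_*>0$. Let $U_n$ be an upper confidence limit with asymptotic coverage at least $1-\alpha/2$ along every sequence of laws that satisfy Assumptions~\ref{ass:pos} and~\ref{ass:acc} and have density $1+O(n^{-1/2})$ uniformly with respect to $\PP_0$. Then, for every $t>0$,
\[
\limsup_{n\to\infty}\PP_0\{\sqrt n(U_n-\theta)\le t\}\le\Phi(t/\sigma_*-z).
\]
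Under the conditions of Theorem~\ref{thm:inf}\textup{(d)}, $\widehat\theta^+$ with the optimal bridges has this coverage and attains equality for every $t>0$. The analogous statement holds for lower limits.
\end{theorem}

Table~\ref{tab:price} evaluates \eqref{eq:sigma} in a benchmark case. Its entries for $J=4$ are the exact price of not assuming independence, because the explicit bridges are optimal there. The other entries are upper bounds on that price. Appendix~\ref{app:eff} gives the calculation.

\begin{table}[h]
\centering
\caption{Asymptotic standard error of our limits relative to DMM. The target is a prevalence of $1/2$, errors are independent, and the analyst assumes (T) with caps $1/2$.}\label{tab:price}
\begin{tabular}{lccc}
\toprule
Sensitivity and specificity & $J=4$ & $J=6$ & $J=10$\\
\midrule
0.95 & 1.09 & 1.03 & 1.01\\
0.90 & 1.57 & 1.21 & 1.07\\
\bottomrule
\end{tabular}
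\end{table}

\section{Extensions}\label{sec:ext}

\subsection{General Downstream Parameters}\label{sec:beta}
Let $\beta^*\in\mathbb R^m$ solve the $m$ equations $\Psi(\beta)=\E[\psi_0(D;\beta)+X^*\Delta(D;\beta)]=0$. Suppose $\psi_0$ and $\Delta$ are uniformly bounded and uniformly Lipschitz in $\beta$ on a compact parameter set. Let $\widehat{\mathcal C}$ be the set of $\beta$ for which the interval of level $1-\alpha/m$ for each coordinate of $\Psi(\beta)$ contains zero. The corrections $\Lambda^\pm$ do not depend on $\beta$ and are computed only once.

\begin{corollary}[Confidence regions for coefficients]
Under the conditions of Theorem~\ref{thm:inf}, $\widehat{\mathcal C}$ covers $\beta^*$ with probability at least $1-\alpha-o(1)$. Under the independence condition of part \textup{(d)}, if $|\Psi(\beta)|\ge|\beta-\beta^*|/C$ for a constant $C$, then $\widehat{\mathcal C}$ lies within $O_p(n^{-1/2})$ of $\beta^*$.
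\end{corollary}
\begin{proof}
Coverage follows from part (a) at $\beta^*$ and a union bound. For the second claim, the proof of part (d) shows that, given the training data, the bias of $\varphi^\pm$ is $O(\ell_n\delta_n^2)$ uniformly in $\beta$. These functions are Lipschitz in $\beta$, with an envelope and a Lipschitz constant whose $L_2$ norms are $O_p(1)$. By Example~19.7 and Corollary~19.35 of \citet{vdv}, all the limits are within $O_p(n^{-1/2})$ of the coordinates of $\Psi(\beta)$, uniformly in $\beta$. Hence $|\Psi|=O_p(n^{-1/2})$ on $\widehat{\mathcal C}$.
\end{proof}

\subsection{An Unknown Independent Subset}
Every subset of annotators inherits both assumptions. The analyst can therefore compute the interval for each set of four annotators at level $1-\alpha/\binom J4$ and intersect the results. By Theorem~\ref{thm:inf}, the intersection is valid. It has length $O_p(n^{-1/2})$ as soon as some four annotators are conditionally independent with parameters in $\Theta$, however many dependent annotators are also present.

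\subsection{Shared Blind Spots}\label{sec:blind}
Some inputs may mislead every annotator \citep{gun}, which violates the cap. Suppose that, for each $d$, the joint law of $(X^*,X)$ is only within total variation distance $\omega$ of one generated by a structure. Let the maxima in \eqref{eq:Lambda} range over all such joint laws. This set is compact and contains the truth, so the proofs of Theorem~\ref{thm:inf}(a) and (b) are unchanged.

Moving a joint law by $\omega$ changes $\pi-\E H^\pm$ by at most $(2L+1)\omega$. Theorem~\ref{thm:bound} therefore holds with an additional $O(\omega)$, after enlarging $C_0$, and part (c) holds with $r_n+\omega$ in place of $r_n$. The extra term is unavoidable, since changing $X^*$ on a fraction $\omega$ of units leaves the observed law intact.

\section{Discussion}\label{sec:disc}

We have shown that conditional independence need not be taken on faith. If shared errors have a known sign and a bounded strength, a fourth annotator reveals how much they can matter. One interval is then valid under dependence, asymptotically sharp, and efficient among valid procedures when there is no dependence.

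The approach has limitations. The sign restriction and the cap are substantive assumptions, and Proposition~\ref{prop:sharp} shows that both are needed. Blind spots common to all annotators remain invisible, so bounding $\omega$ in Section~\ref{sec:blind} calls for outside information such as expert labels. The correction \eqref{eq:Lambda} is a nonconvex program in about $2^{J+1}$ variables, for which we offer no fast algorithm. Our guarantees for inference are asymptotic, and we have not studied finite-sample performance. We also leave open multicategory labels, and whether more annotators allow a factor $\nu<2$ under weak association.

\appendix
\section{Proofs}

Let $p=\E[X\mid X^*,Z]$. Thus $p=\tau_0Z$ lies in the box $B_0=[0,\tau_0]^J$ in class 0, and $p=1-\tau_1Z$ lies in $B_1=[1-\tau_1,1]^J$ in class 1. We write $\E_c$ and $\Cov_c$ for moments in class $c$. We identify each function on $\{0,1\}^J$ with its multilinear extension, so that $\E[f(X)\mid X^*,Z]=f(p)$. In particular, $\Cov_c(X_j,X_k)=\Cov_c(p_j,p_k)$ for $j\ne k$.

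Reversing all coordinates preserves both (A) and (T). Hence $p$ is weakly associated in each class, and it is MTP$_2$ under (T). Both conditions are also preserved when independent blocks are combined. For (A), this follows by conditioning on one block and decomposing the covariance.

If $f$ is plus or minus a product of factors $x_j-t_j$ over a nonempty set $A$, with $t_j\in[0,1]$, then the values of $|f|$ on $\{0,1\}^A$ sum to one. So $f$ has oscillation at most one, and
\begin{equation}\label{eq:osc}
|\E_Pf-\E_{P'}f|\le\|P-P'\|.
\end{equation}
The letter $C$ denotes finite positive constants that may change from line to line. They depend only on $J$, $\gamma$, the bounds on $H^\pm$, $\psi_0$, and $\Delta$, and the Lipschitz constant of $\chi$. Since $\Theta$ is nonempty, $\tau_c\ge2\gamma$.

\subsection{Proof of Theorem~\ref{thm:id}: Identification with Unknown Families}

The first lemma is a form of the inequality of \citet{newman}. The second uses the standard device of folding two independent copies \citep[see][]{vdb}.

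\begin{lemma}[Decoupling]\label{lem:dec}
Let $V\in[0,1]^m$ be weakly associated, and let $f$ be multilinear with values in $[0,1]$ on $[0,1]^m$. Then $|\E f(V)-f(\E V)|\le2\sum_{j<k}\Cov(V_j,V_k)$.
\end{lemma}
\begin{proof}
Replace $V_m,V_{m-1},\dots,V_1$ by their means in turn. Replacing $V_k$ lowers the expectation by $\Cov(V_k,h)$, where $h$ is $\partial_kf$ evaluated at $V_1,\dots,V_{k-1}$ and the means of the later coordinates. Since $|\partial_j\partial_kf|\le2$, both $2\sum_{j<k}V_j+h$ and $2\sum_{j<k}V_j-h$ are nondecreasing. Weak association gives $|\Cov(V_k,h)|\le2\sum_{j<k}\Cov(V_j,V_k)$. Now sum over $k$.
\end{proof}

\begin{lemma}[Tilting]\label{lem:tilt}
Assume \textup{(T)}. Let $W=\prod_iW_i(p_i)$ satisfy $0<u\le W\le1$ in class $c$. If $j\ne k$ and $\E_c[W(p_k-s)]=0$, then for every real $a$,
\[
\E_c[W(p_j-a)(p_k-s)]\ge u^2\Cov_c(p_j,p_k).
\]
\end{lemma}
\begin{proof}
The left side multiplied by $\E_cW\le1$ equals
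\[
\frac{\tau_c^2}{2}\sum_{z,z'}W(z)W(z')\,\mu_c(z)\mu_c(z')(z_j-z_j')(z_k-z_k').
\]
Group the pairs by $z+z'$. Because $W$ is a product, $W(z)W(z')$ is constant within each group, and it is at least $u^2$. With $W=1$ the display equals $\Cov_c(p_j,p_k)$. It therefore suffices to show that each group has a nonnegative sum when $W=1$.

Let $A$ be the set of coordinates where $z_i+z_i'=1$. The sum is zero unless $j,k\in A$. Index the group by $y=z_A$, so that $z'_A=1-y$. The weight $\mu_c(z)\mu_c(z')$ is MTP$_2$ in $y$ and invariant under $y\mapsto1-y$. The increasing functions $2y_j-1$ and $2y_k-1$ therefore have mean zero under it. By Result~\ref{res:facts}(ii), their product has nonnegative mean.
\end{proof}

The next lemma is the central step. It says that independence between two pairs of annotators in one structure forces near independence in every structure with a similar observed law.

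\begin{lemma}[Independence transfers between structures]\label{lem:cut}
Let $S$ and $S'$ be structures and let $j,k,l,m$ be distinct. Suppose $(X_j,X_l)$ and $(X_k,X_m)$ are independent in each class under $S'$. Then, under $S$,
\[
\max\{(1-\pi)\Cov_0(X_j,X_k),\ \pi\Cov_1(X_j,X_k)\}\le\gamma^{-4}\|P-P'\|.
\]
\end{lemma}
\begin{proof}
In both cases we construct $f(x_j,x_l)$ with mean zero in each class under $S'$. Then $\E_{P'}[fg]=0$ for every $g(x_k,x_m)$. We choose $g$ so that $\E_P[fg]$ bounds the covariances.

\emph{Case \textup{(A)}.} Put $t_0=\tau_0+\gamma$ and $t_1=1-\tau_1-\gamma$. Assumption~\ref{ass:acc} gives $t_0\le1/2\le t_1$. Let $u_t=(x_k-t)(x_m-t)$. Under $S$,
\[
\E_0u_{t_0}\le t_0^2\le(\eta_{k,1}-t_0)(\eta_{m,1}-t_0)\le\E_1u_{t_0},
\]
because $\eta_{\cdot,1}\ge2t_0$ and $\Cov_1(p_k,p_m)\ge0$. In the same way, $\E_1u_{t_1}\le(1-t_1)^2\le\E_0u_{t_1}$. Hence $\E_0u_t=\E_1u_t$ for some $t\in[t_0,t_1]$.

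Set $g=\E_0u_t-u_t$. Then $g$ has mean zero in both classes under $S$, and $|g|\le1$. Its two partial derivatives are at least $\gamma$ on $B_0$ and at most $-\gamma$ on $B_1$. Construct $f(x_j,x_l)$ in the same way from $S'$.

On $B_0$, the functions $f-\gamma x_j$, $g$, and $g-\gamma x_k$ are nondecreasing. Weak association gives
\[
\Cov_0\{f(p),g(p)\}\ge\gamma\Cov_0\{p_j,g(p)\}\ge\gamma^2\Cov_0(p_j,p_k).
\]
The same argument applies to $-f$ and $-g$ on $B_1$. Since $g$ has mean zero in each class,
\[
\gamma^2\{(1-\pi)\Cov_0(p_j,p_k)+\pi\Cov_1(p_j,p_k)\}\le\E_P[fg]\le2\|P-P'\|.
\]
The claim follows because $2\gamma^{-2}\le\gamma^{-4}$.

\emph{Case \textup{(T)}.} We first record a fixed-point argument. Let $V_0$ be positive and nonincreasing on $B_0$, and let $V_1$ be positive and nondecreasing on $B_1$. For $t\in[\eta_{m,1},1]$ and $s\in[0,\eta_{k,0}]$, define
\[
s(t)=\frac{\E_0[V_0(t-p_m)p_k]}{\E_0[V_0(t-p_m)]},\qquad t(s)=\frac{\E_1[V_1(p_k-s)p_m]}{\E_1[V_1(p_k-s)]}.
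\]
By Assumption~\ref{ass:acc}, $t-p_m\ge\gamma$ in class 0 and $p_k-s\ge\gamma$ in class 1. The weight in the first ratio is nonincreasing and the weight in the second is nondecreasing. Association then gives $s(t)\in[0,\eta_{k,0}]$ and $t(s)\in[\eta_{m,1},1]$. The continuous map $t\mapsto t(s(t))$ has a fixed point. There, with $s=s(t)$, the function $g=(x_k-s)(t-x_m)$ satisfies $\E_0[V_0g(p)]=\E_1[V_1g(p)]=0$.

Apply this to $S'$ and the pair $(j,l)$ with $V_0=V_1=1$. We obtain $f=(x_j-a)(b-x_l)$ with mean zero in each class under $S'$, where $0\le a\le1-\tau_1-\gamma$ and $\tau_0+\gamma\le b\le1$. Next apply it to $S$ and the pair $(k,m)$ with $V_0=b-p_l$ and $V_1=p_j-a$, obtaining $g$.

Now use Lemma~\ref{lem:tilt} with $W=(b-p_l)(t-p_m)$ in class 0 and $W=(p_j-a)(p_k-s)$ in class 1. Both weights lie in $[\gamma^2,1]$. Together with \eqref{eq:osc}, this gives
\[
\gamma^4\{(1-\pi)\Cov_0(p_j,p_k)+\pi\Cov_1(p_l,p_m)\}\le\E_P[fg]\le\|P-P'\|.
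\]
This is the claim for class 0. Exchanging $j$ with $l$ and $k$ with $m$ gives the claim for class 1.
\end{proof}

\begin{lemma}[Three independent annotators]\label{lem:three}
Let $q,q'\in\Theta_0$. Suppose the laws of three annotators $(X_j,X_k,X_l)$ under $Q_q$ and $Q_{q'}$ are within $\varepsilon$ in total variation. Then
\[
(1-w)|a_j-a_j'|\le\gamma^{-2}\varepsilon,\qquad w|b_j-b_j'|\le\gamma^{-2}\varepsilon,\qquad|w-w'|\le3\gamma^{-3}\varepsilon .
\]
\end{lemma}
\begin{proof}
The function $(x_j-a_j')(b_k'-x_k)(b_l-x_l)$ has mean zero under $Q_{q'}$. Its mean under $Q_q$ is $(1-w)(a_j-a_j')(b_k'-a_k)(b_l-a_l)$, and the last two factors are at least $\gamma$. So \eqref{eq:osc} gives the first bound. The second follows in the same way from $(b_j'-x_j)(x_k-a_k')(x_l-a_l)$. For the third, the two means of $X_j$ differ by
\[
(w-w')(b_j'-a_j')+w(b_j-b_j')+(1-w)(a_j-a_j'),
\]
so $\gamma|w-w'|\le\varepsilon+2\gamma^{-2}\varepsilon$.
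\end{proof}

Lemma~\ref{lem:three} shows that each coordinate $q_i$ is a $3\gamma^{-3}$-Lipschitz function of $Q_q$ on $\Theta$. One valid choice of $\chi$ is therefore the projection onto the box $\Theta$ of the vector with coordinates
\begin{equation}\label{eq:chi}
\min_{q\in\Theta}\{q_i+3\gamma^{-3}\|\widetilde P-Q_q\|\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:id}(i) and Corollary~\ref{cor:verify}]
We claim there are three annotators from different families such that Lemma~\ref{lem:cut} applies to each pair of them. With four or more families, choose annotators $1,2,3,4$ from different families and use the first three. With exactly three families, the two largest each have at least two members. Label them so that one contains $1,3$, the other contains $2,4$, and the third family contains $5$. The following splits are independent under $S'$, and they cover the three pairs in $\{1,2,5\}$:
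\[
(1,3)\mid(2,4),\qquad(1,3)\mid(5,2),\qquad(2,4)\mid(5,1).
\]

Put $\varepsilon=\|P-P'\|$. Let $q_S=(\pi,\eta_{\cdot,0},\eta_{\cdot,1})\in\Theta_0$, and define $q_{S'}$ likewise. Apply Lemma~\ref{lem:dec} to $p$ in each class, with $f$ the indicator of an event. There are three pairs and two classes, so on the chosen triple $P$ is within $12\gamma^{-4}\varepsilon$ of $Q_{q_S}$. On that triple $P'$ equals $Q_{q_{S'}}$. Lemma~\ref{lem:three}, with $13\gamma^{-4}\varepsilon$ in place of $\varepsilon$, proves part (i).

For the corollary, let $S'$ be the independent structure with parameter $q$. Lemma~\ref{lem:cut} then applies to every pair, and Lemma~\ref{lem:three} to every triple. If $\varepsilon=0$, all covariances vanish in each class of positive probability, and Lemma~\ref{lem:dec} gives mutual independence.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:id}(ii)]
The partition has one family, two families, or one family together with two singletons. Let $A$ be a largest family and $B$ its complement, which may be empty. Let $P_c^A$ and $P_c^B$ be the laws of their labels in class $c$ under $S'$. For every $\epsilon$,
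\begin{equation}\label{eq:move}
P'=\{(1-\pi')P_0^A-\epsilon P_1^A\}\otimes P_0^B+P_1^A\otimes\{\pi'P_1^B+\epsilon P_0^B\}.
\end{equation}
After normalization, this is a representation of $P'$ with prevalence $\pi'+\epsilon$. We check that it is a structure for small $\epsilon>0$.

In each class, the map from the law of $Z$ to the law of $X$ is a tensor product of invertible $2\times2$ matrices and preserves total mass. The new factors therefore correspond to small perturbations of the laws of $Z_A$ and $Z_B$. Positivity, the strict inequalities \eqref{eq:I} within families, and Assumption~\ref{ass:acc} all persist.

The only remaining case is that $B$ consists of two singletons. Their new law in class 1 is a mixture of two product laws with coordinatewise ordered means, so its covariance is positive. The two coordinates of $Z_B$ then also have positive covariance, which for two binary variables is equivalent to both (A) and (T). Exchanging the roles of the classes gives the prevalence $\pi'-\epsilon$.
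\end{proof}

\subsection{Proof of Proposition~\ref{prop:sharp}: The Conditions Cannot Be Relaxed}

For $q\in\Theta$, the coordinate means $\bar z_j$ of $\mu_c^q$ lie in $[\gamma,1-\gamma]$. Define
\[
s^\circ_c(z)=\sum_{j<k}(z_j-\bar z_j)(z_k-\bar z_k).
\]
Multiplying $\mu_c^q$ by $1+hs_c^\circ$ changes neither its total mass nor its coordinate means. We extend $I$ in \eqref{eq:I} to unnormalized measures by the same formula.

\begin{lemma}[An interior direction]\label{lem:dir}
Let $q\in\Theta$ and $\mu=\mu_c^q$. For every elementary triple and every function $s$,
\[
\mu(s_c^\circ\Gamma)\ge1/C,\qquad I\{(1+s)\mu\}=\mu(v)\mu(s\Gamma)+O(\max|s|^2).
\]
If $H\in\K_c(q)$, the coefficients in any representation of $H$ as a nonnegative combination of the $\Gamma$ sum to at most $C\max|H|$.
\end{lemma}
\begin{proof}
By independence, $\mu(s_c^\circ\Gamma)=\mu(v)\sum\Cov_\mu(z_j,f)\Cov_\mu(z_k,g)$, where $j$ ranges over the coordinates of $f$ and $k$ over those of $g$. Every term is nonnegative. Each of $f$ and $g$ has a coordinate that is pivotal at some configuration, and every configuration has probability at least $\gamma^J$. This gives the first bound.

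The value of $I$ does not change if $f$ and $g$ are centered under $\mu$. After centering, $\mu(vf)=\mu(vg)=\mu(vfg)=0$, which gives the expansion. For the last claim, multiply the representation by $s_c^\circ$ and integrate under $\mu$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
(a) Use \eqref{eq:move} with $B$ empty. Only positivity and Assumption~\ref{ass:acc} need to persist.

(b) Under (T), take $\tau_0=\tau_1=b_j=4/5$, $a_j=1/10$, and $w=1/2$. Assumption~\ref{ass:acc} holds strictly for any $\nu<1$ and small $\gamma$. Use \eqref{eq:move} with $B$ empty and small $\epsilon<0$. Since $b_j=\tau_0$, this adds mass at $z=(1,\dots,1)$ in class 0, which preserves MTP$_2$.

Under (A), take $\tau_0=\tau_1=2/5$, $a_j=\tau_0y$, $b_j=\tau_0(2-y)$, and $w=1/2$. For any $\nu<2$, Assumption~\ref{ass:acc} holds strictly when $y>0$ and $\gamma$ are small. Use \eqref{eq:move} with $A=\{1,2,3\}$, $B=\{4\}$, and small $\epsilon<0$. Class 1 remains a product law. In class 0, the law of $Z_A$ becomes a mixture, with small weight $e$, of the product law with means $y$ and the signed product law with means $2-y$. It is positive for small $e$. For functions $f,g$ of disjoint coordinates,
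\[
\Cov(f,g)=e(1-e)\{f(2-y)-f(y)\}\{g(2-y)-g(y)\},
\]
where the multilinear extensions are evaluated on the diagonal. A nonconstant nondecreasing indicator of at most two coordinates has diagonal $x$, $x^2$, or $1-(1-x)^2$. Each is at least as large at $2-y$ as at $y$, so weak association holds.

(c) Replace $\mu_0^q$ by $(1+hs_0^\circ)\mu_0^q$. This moves the observed law by at most $Ch$. By Lemma~\ref{lem:dir}, every inequality \eqref{eq:I} in class 0 now has slack at least $h/C$. The change \eqref{eq:move} with $B$ empty affects only the class 0 law and alters $I$ by $O(\epsilon)$. It therefore yields a structure whenever $|\epsilon|$ is at most a small multiple of $h$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:bridge} and Theorem~\ref{thm:bound}: One-Sided Bridges}

Every element of $\K_0(q)$ vanishes together with its gradient at $a$, and every element of $\K_1(q)$ does so at $b$. From the definition, $\K_0(q)$ contains the following multilinear polynomials.
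\begin{itemize}
\item Under (A): every product of two polynomials in disjoint variables that are nondecreasing on $B_0$ and vanish at $a$.
\item Under (T): every product $(x_j-a_j)(x_k-a_k)G$, where $G$ involves only other variables and is nonnegative on $B_0$.
\end{itemize}
The same statements hold for $\K_1(q)$ with $b$ and $B_1$.

\begin{proof}[Proof of Proposition~\ref{prop:bridge}]
We have $\nu(\tau_0-a_j)\le\nu\tau_0-a_j\le b_j-a_j-\gamma$, so $\rho_0\le1-\gamma$. For a polynomial in $y$ of degree at most four, let brackets denote the result of replacing $y^k$ by $\overline H_k$. This is the unique symmetric multilinear polynomial in $M_1,\dots,M_J$ with the given diagonal. Thus $\HR=[y^2(3-2y)]$ and $T=[y^2(1-y)^2]$. We claim that
\begin{equation}\label{eq:quartic}
[y^2(s-y)(s'-y)]\in\K_0(q)\qquad\text{whenever }s,s'\ge\rho_0 .
\end{equation}
On $B_0$ we have $M_j\le\rho_0/\nu$. Under (T), write the polynomial as the average of $M_jM_k(s-M_l)(s'-M_m)$ over distinct indices. Under (A), write it as the average of $G^s_{jk}G^{s'}_{lm}$, where $G^s_{jk}=s(M_j+M_k)/2-M_jM_k$. The derivative of $G^s_{jk}$ in $M_j$ is $s/2-M_k\ge0$. This proves \eqref{eq:quartic} in both cases.

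Taking $s=s'=1$ gives $T\in\K_0$. Taking $s=3/2$, dividing by $s'$, and letting $s'\to\infty$ gives $\HR\in\K_0$. The quadratic $\lambda_0(1-y)^2-(3-2y)$ vanishes at $\rho_0$ and is negative at $1$, so its other root exceeds $1$. Hence $\lambda_0T-\HR\in\K_0$.

Replacing every $M_j$ by $1-M_j$ fixes $T$ and sends $\HR$ to $1-\HR$. The same argument therefore gives $\rho_1\le1-\gamma$ and shows that $T$, $1-\HR$, and $\lambda_1T-(1-\HR)$ lie in $\K_1$. These six inclusions give the four that define the two bridges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
We treat the upper bridge, since the lower one is symmetric. Put $\varepsilon=\|P-Q_q\|$. If $\varepsilon$ exceeds a fixed constant $\varepsilon_0(J,\gamma)>0$, the claim follows from $\pi-\E_PH^+\le1+L$.

Suppose $\varepsilon\le\varepsilon_0$, with $\varepsilon_0$ small. By Corollary~\ref{cor:verify}, both classes have probability at least $\gamma/2$. In each class, the means of $Z$ are within $C\varepsilon$ of those under $\mu_c^q$, and its covariances are at most $C\varepsilon$. Lemma~\ref{lem:dec} gives $\|\mu_c-\mu_c^q\|\le C\varepsilon$. In particular, $\mu_c(v)\ge\gamma^J/2$ for every elementary triple.

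Let $\bar f$ and $\bar g$ denote $f$ and $g$ centered under $\mu_c^q$. By \eqref{eq:I},
\[
\mu_c(\Gamma)\ge\frac{\mu_c(v\bar f)\,\mu_c(v\bar g)}{\mu_c(v)}\ge-C\varepsilon^2,
\]
because both factors in the numerator vanish under $\mu_c^q$. Since $H^+-c\in\K_c(q)$, the coefficient bound in Lemma~\ref{lem:dir} gives $\E_c[H^+-c]\ge-C\varepsilon^2$. Averaging over the two classes completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:inf}: Large-Sample Theory}

Let $\PP$ denote expectation over a new observation and $\PP_n$ the sample mean. Let $n_k$ be the size of fold $k$, and let $L$ bound the bridges. Write
\[
\widehat\varphi_k^\pm=\varphi^\pm(O;\widehat P^{(k)}_D),\qquad \varphi_n^\pm=\varphi^\pm(O;P_D),\qquad e_k(d)=\|\widehat P^{(k)}_d-P_d\|.
\]

\paragraph{Expansion.}
The true structure is a candidate in \eqref{eq:Lambda}, so $|\Lambda^\pm(P_d)|\le L+1$. The nonrandom functions $\varphi_n^\pm$ are therefore uniformly bounded. Also,
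\[
|\Lambda^\pm(\widehat P^{(k)}_d)-\Lambda^\pm(P_d)|\le\max_x\big|H^\pm_{\chi(\widehat P^{(k)}_d)}(x)-H^\pm_{\chi(P_d)}(x)\big|+2\ell_ne_k(d).
\]
The map $\widetilde P\mapsto H^\pm_{\chi(\widetilde P)}$ is uniformly continuous, and $(\ell_n\delta_n)^2\le\sqrt n\,\ell_n\delta_n^2=o_p(1)$. Hence $\PP(\widehat\varphi_k^\pm-\varphi_n^\pm)^2=o_p(1)$. Applying Chebyshev's and Markov's inequalities within each fold, conditionally on the other folds, gives
\begin{equation}\label{eq:exp}
\overline\varphi^\pm=(\PP_n-\PP)\varphi_n^\pm+\sum_k\frac{n_k}{n}\PP\widehat\varphi_k^\pm+o_p(n^{-1/2}),\qquad \widehat\sigma_\pm^2=\Var(\varphi_n^\pm)+o_p(1).
\end{equation}

\paragraph{Validity.}
Evaluating the objective in \eqref{eq:Lambda} at the true structure gives
\[
\pm\{\E_{P_d}\widetilde H^\pm(X;\widehat P^{(k)}_d)-\pi(d)\}\ge-\ell_ne_k(d)^2 .
\]
Hence $\pm(\PP\widehat\varphi_k^\pm-\theta)\ge-C\ell_n\delta_n^2$, and the right side is $o_p(n^{-1/2})$. Pass to a subsequence along which $\Var(\varphi_n^\pm)$ converges. If the limit is positive, \eqref{eq:exp} and the Lindeberg central limit theorem give (a). If it is zero, $(\PP_n-\PP)\varphi_n^\pm=o_p(n^{-1/2})$, and the floor $\underline\sigma$ makes the coverage tend to one.

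\paragraph{Sharpness.}
Let $\overline\pi(P)$ and $\underline\pi(P)$ be the largest and smallest points of the identified set at $P$. Fix $d$. Taking $S$ to attain $\overline\pi(P_d)$ shows that $\E_{P_d}\widetilde H^+(X;P_d)\ge\overline\pi(P_d)$. Any maximizer in $\Lambda^+(P_d)$ satisfies $\|P_S-P_d\|^2\le2(L+1)/\ell_n\to0$. Compactness then gives $\E_{P_d}\widetilde H^+(X;P_d)\to\overline\pi(P_d)$, and the lower bridge is symmetric. By bounded convergence and \eqref{eq:exp},
\[
\widehat\theta^+\overset{p}{\to}\E[\psi_0(D)+\Delta_+(D)\overline\pi(P_D)-\Delta_-(D)\underline\pi(P_D)].
\]
No compatible value of $\theta$ exceeds this limit. It is attained by choosing an extremal structure at each $d$. The choice can be made measurably, since the set of structures is compact and semialgebraic. The same argument applies to $\widehat\theta^-$, which proves (b).

\paragraph{Adaptation.}
Fix $d$ and $k$, and write $\widehat P=\widehat P^{(k)}_d$, $\widehat q=\chi(\widehat P)$, and $e=e_k(d)$. Let $q^\circ\in\Theta$ minimize $\|P_d-Q_q\|$, and call the minimum $r$. Since $\chi(Q_{q^\circ})=q^\circ$ and both $\chi$ and $q\mapsto Q_q$ are Lipschitz,
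\[
|\widehat q-q^\circ|+\|\widehat P-Q_{\widehat q}\|\le C(e+r).
\]
Once $\ell_n\ge2C_0$, Theorem~\ref{thm:bound} and the triangle inequality give the upper bound in
\begin{equation}\label{eq:Lbound}
-\ell_n\|\widehat P-Q_{\widehat q}\|^2\le\Lambda^\pm(\widehat P)\le2C_0\|\widehat P-Q_{\widehat q}\|^2 .
\end{equation}
The lower bound follows by taking $S$ to be the independent structure with parameter $\widehat q$.

The polynomial $H^\pm_{\widehat q}$ equals $0$ at $\widehat a$ and $1$ at $\widehat b$, with zero gradient at both points. Its mean under $Q_{q^\circ}$ is therefore $w^\circ+O(|\widehat q-q^\circ|^2)$, and
\begin{equation}\label{eq:mean}
\E_{P_d}H^\pm_{\widehat q}=w^\circ+O(r+e^2).
\end{equation}
Together these bounds give $\PP(\widehat\varphi_k^+-\widehat\varphi_k^-)\le C(r_n+\delta_n^2)$. Part (c) now follows from \eqref{eq:exp}.

In the setting of (d), $r=0$ and $q^\circ=q(d)$. Then \eqref{eq:Lbound} and \eqref{eq:mean} give $\PP\widehat\varphi_k^\pm=\theta+O(\ell_n\delta_n^2)$. Applying \eqref{eq:Lbound} with $P_d$ in place of $\widehat P$ shows that $\Lambda^\pm(P_d)=0$ for large $n$. So $\varphi_n^\pm$ is eventually the function in \eqref{eq:sigma}, and (d) follows from \eqref{eq:exp}. \qed

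\section{Details for the Efficiency Discussion}\label{app:eff}

\begin{lemma}[Continuity]\label{lem:cont}
For $J\ge4$, the optimal bridges are continuous in $q\in\Theta$.
\end{lemma}
\begin{proof}
We treat upper bridges. Let $q_n\to q$. The optimal bridges at $q_n$ are bounded, because their variances are at most those of the explicit bridges and every response pattern has probability at least $\gamma^J$. By the coefficient bound in Lemma~\ref{lem:dir}, each limit point is an upper bridge at $q$. The minimizer at $q$ is unique. It therefore suffices to show that every upper bridge $H$ at $q$ is a limit of upper bridges at $q_n$.

Write $H$ as a polynomial in $M_1,\dots,M_J$, and let $H_n$ be the same polynomial with the $M_j$ computed at $q_n$. Take a representation of $H$ in $\K_0(q)$, and use the same coefficients to define $G_n\in\K_0(q_n)$. The difference $H_n-G_n$ tends to zero and vanishes with its gradient at $a_n$. It is thus a combination of monomials $\prod_{j\in A}y_j$ with $|A|\ge2$, where $y_j=x_j-a_{n,j}$, and its coefficients tend to zero.

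Put $G^\circ=\sum_{j<k}y_jy_k$. Each polynomial $G^\circ\pm\prod_{j\in A}y_j$ lies in $\K_0(q_n)$. To see this under (A), fix $k\in A$ and note that $\sum_{j\ne k}y_j\pm\prod_{j\in A\setminus\{k\}}y_j$ is nondecreasing. Under (T), fix $j,k\in A$ and note that $1\pm\prod_{i\in A\setminus\{j,k\}}y_i\ge0$. The remaining terms of $G^\circ$ lie in the cone individually.

Next, \eqref{eq:quartic} with $s=1-\gamma$ and $s'=1+\gamma$ gives $T-\gamma^2\overline H_2\in\K_0(q_n)$, where $T$ and $\overline H_2$ are computed at $q_n$. Since $b_j-a_j\le1$, also $\overline H_2-\binom J2^{-1}G^\circ\in\K_0(q_n)$. Hence $H_n+\zeta_nT\in\K_0(q_n)$ for some $\zeta_n\to0$, and this persists if $\zeta_n$ is increased. The same argument in class 1 makes $H_n+\zeta_nT$ an upper bridge at $q_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
\emph{A least favorable score.} Fix $q$. The optimal upper bridge $H$ minimizes $\frac12\E_{Q_q}(H-w)^2$ over the polyhedron $\K_0\cap(1+\K_1)$. By the Karush--Kuhn--Tucker conditions for linear constraints, there are linear functionals $\mathcal L_0,\mathcal L_1$ such that
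\[
\E_{Q_q}[(H-w)f]=\mathcal L_0(f)+\mathcal L_1(f)\ \text{ for all }f,\qquad \mathcal L_c\ge0\text{ on }\K_c,\qquad \mathcal L_c(H-c)=0 .
\]
A multilinear $f$ is determined by its values at the vertices of $B_c$, and $\mu_c^q$ has full support. So $\mathcal L_c(f)=\Pr(X^*=c)\,\E_c[s_c(Z)f(p)]$ for some function $s_c$, and $\mu_c^q(s_c\Gamma)\ge0$ for every $\Gamma$.

Put $s=s_{X^*}(Z)$. The first identity says that $\E[s\mid X]=H-w$, so $\E s=0$. The last gives
\[
\E[sX^*]=\mathcal L_1(1)=\mathcal L_0(H)+\mathcal L_1(H)=\Var_{Q_q}(H).
\]
For the optimal lower bridge the same identities hold, but with $\mu_c^q(s_c\Gamma)\le0$. At each $d$, use the upper bridge if $\Delta(d)\ge0$ and the lower bridge otherwise. Then $\Delta(d)\,\mu_c^{q(d)}(s_c\Gamma)\ge0$ in all cases. Choosing the multipliers of least norm makes them semialgebraic in $q$, and hence measurable in $d$.

\emph{A path within the model.} Let $A_R$ be the set of $d$ at which $\max_{c,z}|s_c(z)|\le R$ and $q(d)$ is at distance at least $1/R$ from the boundary of $\Theta$. Then $\PP_0(D\in A_R)\to1$ as $R\to\infty$. Define the bounded, mean-zero function
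\[
\xi=\psi_0(D)+w(D)\Delta(D)-\theta+\mathbf 1\{D\in A_R\}\Delta(D)\,s .
\]
For small $h>0$, let $\PP_h$ have density $1+h\xi+h^{3/2}s^\circ_{X^*}(Z)$ with respect to $\PP_0$. This leaves the law of $X$ given $(X^*,D,Z)$ unchanged.

By Lemma~\ref{lem:dir}, before normalization each law of $Z$ given $(X^*,D)$ satisfies $I\ge h^{3/2}/C-O(h^2)>0$, uniformly in $d$. So Assumption~\ref{ass:pos} holds. Assumption~\ref{ass:acc} holds on $A_R$ because of the slack there, and off $A_R$ because the rates $\eta_{j,c}$ do not change. The identities for $s$ give
\[
\theta(\PP_h)=\theta+h\sigma_R^2,\qquad \Var\{\E[\xi\mid O]\}=\sigma_R^2,
\]
where
\[
\sigma_R^2=\Var\{\psi_0(D)+w(D)\Delta(D)\}+\E\big[\mathbf 1\{D\in A_R\}\Delta(D)^2\Var(H\mid D)\big].
\]
As $R\to\infty$, $\sigma_R^2$ increases to $\sigma_*^2$.

\emph{The bound.} Take $h=u/\sqrt n$ with $u\sigma_R^2>t$. The observed density ratio is $1+h\E[\xi\mid O]+O(h^{3/2})$, and the remainder has mean zero. So the log likelihood ratio of the sample converges under $\PP_0$ to $N(-u^2\sigma_R^2/2,\,u^2\sigma_R^2)$. The event $\{U_n<\theta(\PP_h)\}$ has asymptotic probability at most $\alpha/2$ under $\PP_h$. By the Neyman--Pearson lemma and Le Cam's third lemma, its asymptotic probability under $\PP_0$ is at most $\Phi(u\sigma_R-z)$. This event contains $\{\sqrt n(U_n-\theta)\le t\}$. Letting $u\downarrow t/\sigma_R^2$ and then $R\to\infty$ proves the bound.

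\emph{Attainment.} The sequences in the theorem are contiguous to $\PP_0$, and their laws $P_d$ differ from those under $\PP_0$ by $O(n^{-1/2})$. Since $\ell_n\delta_n^2=o_p(n^{-1/2})$ and $\ell_n\le\sqrt n$, the rate condition carries over to them provided $\ell_n=o(\sqrt n)$. If instead $\ell_n$ is of exact order $\sqrt n$ along a subsequence, then $\delta_n=o_p(n^{-1/2})$ under $\PP_0$, and contiguity rules this out only when the perturbation is detectable. We therefore verify coverage directly, which handles both cases.

Under $\PP_0$, the proof of Theorem~\ref{thm:inf}(d) gives $\widehat\theta^+=\PP_n\varphi+z\sigma_*/\sqrt n+o_p(n^{-1/2})$, where $\varphi$ is the bounded function in \eqref{eq:sigma}. By contiguity this expansion also holds along each sequence in the theorem. Along such a sequence, Theorem~\ref{thm:bound} applied at $q(d)$ shows that the mean of $\varphi$ is at least the true value of $\theta$ minus $O(1/n)$. Its variance tends to $\sigma_*^2$, so the central limit theorem gives the required coverage. Theorem~\ref{thm:inf}(d) gives equality in the bound. Changing the signs of $\psi_0$ and $\Delta$ gives the statement for lower limits.
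\end{proof}

\paragraph{A special case.}
In the setting of Table~\ref{tab:price}, let $e$ be the common error rate and put $\kappa=e(1-e)/(1-2e)^2$. In class 0, the statistics $\overline H_k$ are uncorrelated, with variances $\kappa^k/\binom Jk$. In class 1, the same holds after replacing $M_j$ by $1-M_j$. In these two bases, $\HR+8T-X^*$ has coefficients $(11,-18,8)$ and $(5,-14,8)$ on the terms of degrees two, three, and four. The lower bridge is symmetric. Averaging over the classes gives
\[
\sigma_\pm^2=\frac14+\frac{73\kappa^2}{\binom J2}+\frac{260\kappa^3}{\binom J3}+\frac{64\kappa^4}{\binom J4},\qquad \sigma_{\mathrm{DMM}}^2=\frac14+\frac{9\kappa^2}{\binom J2}+\frac{4\kappa^3}{\binom J3}.
\]

For $J=4$, the optimal upper bridge is symmetric in the annotators, by uniqueness. The conditions on its values and gradients at $a$ and $b$ force the form $\HR+\lambda T$. Every $\Gamma$ is nonnegative at $z=(1,1,1,1)$. In class 1 this point has $M_j=1/2$, so $1/2+\lambda/16\ge1$, that is, $\lambda\ge8$. Finally, $\HR-1/2$ is odd and $T$ is even under $x\mapsto1-x$, so they are uncorrelated at $w=1/2$. The variance is therefore smallest at $\lambda=8$.

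\end{document}
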